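\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IH}{\mathbb H}
\newcommand{\LL}{\Lambda}
\newcommand{\ee}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title[Exact Convergence Conditions for Indefinite Theta Series]{Exact Convergence Conditions and Modular Completions for Indefinite Theta Series of Higher Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

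\begin{document}

\begin{abstract}
A theta series for a lattice of signature $(r,n-r)$ can be made convergent by weighting its terms with a product of $r$ differences of sign functions. Nazaroglu gave sufficient conditions, on the $2r$ vectors defining the signs, for such a series to converge and to have a modular completion, and asked for an extension to null vectors and linear dependencies. We allow arbitrary real vectors and find the exact conditions. The series converges uniformly on some open set if and only if the planes at the corners of the associated cube are positive semi-definite and coherently oriented, and every degenerate intersection of these planes contains a nonzero lattice vector. No further hypothesis is needed for the modular completion, which then converges almost everywhere. It is real analytic off finitely many families of rational hyperplanes exactly when these lattice vectors can be chosen null. Except for the necessity in the last statement, we prove the same results for Siegel theta series of every genus.
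\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Zwegers \cite{Zw} showed that on a lattice of signature $(1,n-1)$ a difference of two sign functions cuts out a convergent theta series, which becomes modular when the signs are replaced by error functions. Alexandrov, Banerjee, Manschot and Pioline \cite{ABMP} extended this to signature $(2,n-2)$. Nazaroglu \cite[Theorem 4.1]{Naz} treated every signature $(r,n-r)$, using the kernel
\begin{equation}\label{eq:cubical}
\phi_r(x)=2^{-r}\prod_{j=1}^r\bigl[\sign B(c_j,x)-\sign B(c_j',x)\bigr].
\end{equation}
His theorem requires the $2r$ vectors to be linearly independent. It also imposes inequalities on the cofactors of their Gram matrix, and the same inequalities on a family of projected configurations. He asked for these conditions to be relaxed, and in particular for null vectors and linear dependencies to be allowed.

Several other sufficient conditions are now known. Funke and Kudla \cite{FK}, following \cite{Ku}, need only \emph{good position}: the vectors $t_jc_j+(1-t_j)c_j'$ must span a positive definite $r$-plane for every $t\in[0,1]^r$. They left open the problem of expressing this by incidence relations. Westerholt-Raum \cite{Ra} allows isotropic edges, provided that they are rational. Conditions on Gram determinants which admit rational null vectors are stated in \cite[Theorem 2]{Al} and \cite[Theorem C.1]{AB}. For $r=2$, polygons are treated in \cite{FKN} and by Zhang \cite{Zh}, who also gives a partial converse. For $r=1$ and non-null vectors, Livinskyi \cite{Li} and Roehrig \cite{Ro} constructed analogues of higher genus.

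In this work we assume only that the kernel is not identically zero off its walls, and we give a necessary and sufficient condition for uniform convergence on an open set (Theorem \ref{thm:main}). The condition involves only the $2^r$ corners of the cube. Its geometric half also solves the problem of Funke and Kudla (Corollary \ref{cor:good}). Its arithmetic half is strictly weaker than rationality of the isotropic edges, and it does not follow from rationality of the null vectors among the $c_j,c_j'$. We then show that convergence by itself guarantees a modular completion, and we determine when the completion is smooth. Apart from the necessity of the smoothness condition, everything is proved in every genus $g$, where the cube becomes a product of $r$ simplices.

The completion is obtained by integrating a Kudla--Millson kernel \cite{KM}, an idea that we take from \cite{Ku,FK,Li,Ro}. Its interpretation as a Gaussian convolution goes back to Zwegers and is used in \cite{ABMP,Naz,Ra}. Testing a multilinear determinant at the corners is familiar from linear complementarity problems \cite{SG}. The main additional work lies in the estimates near degenerate corners and in the converse statements.

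Section \ref{sec:theta} fixes notation and proves the transformation law for Gaussian kernels. Section \ref{sec:kernels} studies the corner planes and the completed kernel. Section \ref{sec:main} contains the main theorem and examples, and Section \ref{sec:disc} lists what remains open. An integrability lemma is proved in Appendix \ref{app}.

\section{Siegel Theta Series for Indefinite Signature Lattices}\label{sec:theta}

Let $\LL$ be a lattice with an integral bilinear form $B$ of signature $(r,n-r)$, where $r\ge1$. Let $\LL^*$ be its dual, $V=\LL\otimes\IR$ and $Q(x)=B(x,x)$. A vector is \emph{null} if it is nonzero and $Q(x)=0$, and \emph{rational} if it is a real multiple of a lattice vector. For tuples $X,Y$ of vectors, $B(X,Y)$ is the matrix of inner products and $Q(X)=B(X,X)$. We write $\ee(s)=e^{2\pi is}$.

Fix $g\ge1$. For $\tau=\tau_1+i\tau_2$ in the Siegel half-space $\IH_g$, $\mu\in(\LL^*/\LL)^g$, $b,c\in V^g$ and a kernel $\psi$ on $V^g$, put
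\begin{align*}
F^\psi_\tau(X)&=\psi\bigl(X\sqrt{2\tau_2}\bigr)\,\ee\bigl(-\tfrac12\tr(Q(X)\tau)\bigr),\\
\theta_\mu[\psi](\tau,b,c)&=\sum_{K\in\LL^g+\mu}F^\psi_\tau(K+b)\,\ee\bigl(\tr B(c,K+b/2)\bigr).
\end{align*}
Let $p$ be a characteristic vector of $\LL$. For $g=1$, shifting $b$ and $c$ by $p/2$ gives the series of \cite{Naz} up to an elementary factor. As there, holomorphicity in $\tau$ and $z=b\tau-c$ refers to the function $\ee(\frac12\tr B(b,z))\,\theta_\mu$.

For a symmetric integral matrix $S$ put $p_S=(S_{11}p,\dots,S_{gg}p)$. The Jacobi transformation laws of weight $n/2$ under the generators of $\mathrm{Sp}_{2g}(\IZ)$ are
\begin{align}
\theta_\mu(\tau+S,b,c+bS+\tfrac12p_S)&=\ee\bigl(\tfrac12\tr B(p_S,\mu+\tfrac b2)-\tfrac12\tr(Q(\mu)S)\bigr)\theta_\mu(\tau,b,c),\label{eq:T}\\
\theta_\mu(-\tau^{-1},c,-b)&=\frac{i^{rg}\det(-i\tau)^{n/2}}{|\LL^*/\LL|^{g/2}}\sum_\nu\ee(\tr B(\mu,\nu))\,\theta_\nu(\tau,b,c).\label{eq:S}
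\end{align}
The law \eqref{eq:T}, like the elliptic laws for lattice shifts of $b$ and $c$, holds term by term for every kernel. Only \eqref{eq:S} needs proof.

Given a positive definite $r$-plane $Z$, write $X=X^\parallel+X^\perp$ according to $V=Z\oplus Z^\perp$. We use coordinates that are orthonormal for $Q$ on $Z$ and for $-Q$ on $Z^\perp$. The resulting Lebesgue measure on $V^g$ does not depend on $Z$. For a symmetric $g\times g$ matrix $M$, let
\[
\cH_M=\exp\Bigl(\frac1{4\pi}\sum_{a,l,l'}M_{ll'}\,\partial_{Y_{al}}\partial_{Y_{al'}}\Bigr)
\]
act on polynomials in a matrix $Y$ with $g$ columns. The following is well known; see \cite{Vi} for $g=1$ and \cite{KM,Ro} in general.

\begin{prop}\label{prop:gauss}
Let $J$ be a polynomial on $(Z^\perp)^g$ with $J(Yh)=(\det h)^rJ(Y)$ for $h\in\mathrm{GL}_g$. Then the kernel $\psi(X)=e^{-\pi\tr Q(X^\parallel)}(\cH_{-I}J)(X^\perp)$ satisfies \eqref{eq:S}.
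\end{prop}

\begin{proof}
For invertible symmetric $h$ we have $(\cH_MJ)(Yh)=(\det h)^r(\cH_{h^{-1}Mh^{-1}}J)(Y)$. Hence
\begin{equation}\label{eq:F}
F^\psi_\tau(X)=\det(2\tau_2)^{r/2}\,(\cH_{-(2\tau_2)^{-1}}J)(X^\perp)\,e^{-\pi i\tr(Q(X^\parallel)\bar\tau+Q(X^\perp)\tau)}.
\end{equation}
Put $\tau^*=-\tau^{-1}$. For a polynomial $P$ on $\IR^{m\times g}$, completing the square gives
\[
\int P(Y)e^{\pi i\tr(Y^TY\tau)}\ee(\tr Y^T\eta)\dd Y=\det(-i\tau)^{-m/2}e^{\pi i\tr(\eta^T\eta\tau^*)}(\cH_{i\tau^{-1}}P)(\eta\tau^*).
\]
Apply this on $(Z^\perp)^g$, and on $Z^g$ with $-\bar\tau$ in place of $\tau$. We have
\[
\tau\bigl(i\tau^{-1}-(2\tau_2)^{-1}\bigr)\tau=-(2\tau_2^*)^{-1},\qquad \det\tau_2=|\det\tau|^2\det\tau_2^*.
\]
So the Fourier transform of $F^\psi_\tau$ with respect to $\ee(-\tr B(X,\eta))$ is $i^{rg}\det(-i\tau)^{-n/2}F^\psi_{\tau^*}$. Poisson summation gives \eqref{eq:S}.
\end{proof}

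\section{Corner Planes and Generalized Error Functions}\label{sec:kernels}

\subsection{The Sign Kernel and Its Corner Planes}

Let $c_{jk}\in V$, for $1\le j\le r$ and $0\le k\le g$, be arbitrary vectors. We use the following notation.
\begin{itemize}[leftmargin=*]
\item $\Sigma$ is the product of $r$ standard $g$-simplices and $\Sigma^\circ$ is its interior. Its points are $t=(t_1,\dots,t_r)$, where $t_j=(t_{j0},\dots,t_{jg})$, $t_{jk}\ge0$ and $\sum_kt_{jk}=1$. We put $\mathrm dt=\prod_j\prod_{k\ge1}\mathrm dt_{jk}$.
\item $c_j(t)=\sum_kt_{jk}c_{jk}$ and $C(t)=(c_1(t),\dots,c_r(t))$. The span of $C(t)$ is $Z(t)$, its exterior product is $\omega(t)$, and $D(t)=\det Q(C(t))$.
\item The corners of $\Sigma$ are indexed by $\kappa\in\{0,\dots,g\}^r$, and $C^\kappa=(c_{1\kappa_1},\dots,c_{r\kappa_r})$.
\item $v_{jk}=c_{jk}-c_{j0}$, and $J(X)=\prod_j\det\bigl(B(v_{jk},x_l)\bigr)_{1\le k,l\le g}$ for $X=(x_1,\dots,x_g)$.
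\end{itemize}
Note that $J(X)$ is the Jacobian of the affine map $t\mapsto B(C(t),X)$.

\begin{defn}
Let $U$ be the set of $X\in V^g$ such that $J(X)\ne0$ and $B(C(t),X)=0$ for some $t\in\Sigma^\circ$. This $t$ is unique, and we call it $t(X)$. The \emph{sign kernel} $\phi$ is $\sign J$ on $U$ and $0$ elsewhere. We say that $X$ lies \emph{on a wall} if $B(c_j(t),X)=0$ for some $j$ and some $t_j$ in the boundary of the simplex.
\end{defn}

The set $U$ is open and $\mathrm{GL}_g(\IR)$-invariant. If $X$ is off the walls and $B(C(t),X)=0$ for some $t\in\Sigma$, then $X\in U$, because a line of solutions would meet the boundary of $\Sigma$. So $\phi$ is locally constant off the walls. For $g=1$, $c_{j1}=c_j$ and $c_{j0}=c'_j$, it agrees there with \eqref{eq:cubical}. For $r=1$ it is, off the walls, the kernel of \cite{Ro}. \emph{From now on we assume that $U\neq\emptyset$.}

Fix an orthogonal splitting $V=V_+\oplus V_-$ into definite subspaces, so that $Q(x)=|x_+|^2-|x_-|^2$, and put $|x|^2=|x_+|^2+|x_-|^2$. Let $a(t)=\det B(C_+,C(t))$, where $C_+$ is an orthonormal basis of $V_+$, and let $a_\kappa$ be its value at the corner $\kappa$.

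\begin{defn}
A \emph{corner plane} is the span $Z_\kappa$ of a linearly independent tuple $C^\kappa$. A \emph{degenerate intersection} is an intersection of one or more corner planes that contains a null vector. We consider three conditions.
\begin{enumerate}[label=(C\arabic*)]
\item Every Gram matrix $Q(C^\kappa)$ is positive semi-definite. The numbers $a_\kappa$ are all $\ge0$ or all $\le0$, and they are not all zero.
\item Every degenerate intersection contains a nonzero vector of $\LL$.
\item Every degenerate intersection contains a null vector of $\LL$.
\end{enumerate}
\end{defn}

A positive semi-definite subspace projects injectively to $V_+$, and it is orthogonal to its own null vectors. If its dimension is $r$, it is the graph of a map $L:V_+\to V_-$ with $\|L\|\le1$. Its orthogonal complement is then the graph of $L^T$, and it contains every null vector orthogonal to it. The same holds with signs reversed. Under (C1), the corner planes therefore correspond to the $\kappa$ with $a_\kappa\ne0$, and $Z_\kappa$ is the graph of a contraction $L_\kappa$.

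Put $\Omega_j(t)=\omega(t)\wedge v_{j1}\wedge\dots\wedge v_{jg}$, which does not depend on $t_j$. Call $t$ \emph{generic} if $\Omega_j(t)\ne0$ for all $j$. If one point is generic, then almost all points are. When $\omega(t)\ne0$, the point $t$ is generic exactly when $J$ does not vanish identically on $(Z(t)^\perp)^g$. Hence for generic $t\in\Sigma^\circ$ we have
\begin{equation}\label{eq:closure}
(Z(t)^\perp)^g\subseteq\overline U.
\end{equation}

\begin{prop}\label{prop:C1}
Condition \textup{(C1)} holds if and only if $Q(x)\le0$ for every column $x$ of every $X\in U$. In particular it does not depend on the splitting. If it holds, then almost all $t$ are generic, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a(t)\ne0$, as is the case on $\Sigma^\circ$, then \eqref{eq:closure} holds and $Z(t)$ is the graph of the convex combination
\begin{equation}\label{eq:convex}
L(t)=\sum_{a_\kappa\ne0}p_\kappa L_\kappa,\qquad p_\kappa=\frac{a_\kappa}{a(t)}\prod_jt_{j\kappa_j}.
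\end{equation}
Every null vector of $Z(t)$ lies in each $Z_\kappa$ with $p_\kappa>0$.
\item No null vector lies in all corner planes, and $Z(t)$ is positive definite for $t\in\Sigma^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $Q\le0$ on the columns of the elements of $U$. Let $X\in U$ and $t=t(X)$. Since $J(X)\ne0$, the inclusion \eqref{eq:closure} holds at $t$. So $Z(t)^\perp$ is negative semi-definite and has dimension at most $n-r$. Thus $\omega(t)\ne0$ and $t$ is generic.

It follows that almost every $t$ is generic, and by \eqref{eq:closure} the plane $Z(t)$ is then positive semi-definite. By continuity $Q(C(t))$ is positive semi-definite on all of $\Sigma$. Hence $a(t)=0$ only when $\omega(t)=0$. For almost every pair $t,t'$, all the points $(t'_1,\dots,t'_j,t_{j+1},\dots,t_r)$, $0\le j\le r$, are generic. Two consecutive points differ only in one component $t_j$. On the segment joining them $\Omega_j$ is constant and nonzero, so $\omega$ and $a$ do not vanish there. Thus $a(t)a(t')>0$ for almost all pairs, and (C1) follows by continuity and multilinearity.

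Now assume (C1). The $r\times r$ minors of $C(t)$ are multilinear in its columns. So $a(t)=\sum_\kappa a_\kappa\prod_jt_{j\kappa_j}$, which is nonzero on $\Sigma^\circ$. By Cramer's rule the entries of $a(t)L(t)$ are also such minors, and all minors vanish at the corners with $a_\kappa=0$. This proves \eqref{eq:convex}. In particular $\|L(t)\|\le1$, so $Q\le0$ on $Z(t)^\perp$, which proves the equivalence. The inclusion \eqref{eq:closure} extends from generic points by continuity of $L(t)$. If $|L(t)y|=|y|$, strict convexity of the Euclidean ball gives $L_\kappa y=L(t)y$ whenever $p_\kappa>0$. This proves (a).

Suppose that a null vector $u$ lies in all corner planes. By \eqref{eq:convex} it lies in $Z(t)$ for all $t\in\Sigma^\circ$, so it is orthogonal to all $c_{jk}$. Then $U$ is invariant under $x_1\mapsto x_1+su$. As $U$ is open, we can choose $X\in U$ with $B(u,x_1)\ne0$. Then $Q(x_1+su)>0$ for suitable $s$, a contradiction. Together with (a) this proves (b).
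\end{proof}

\begin{cor}\label{cor:good}
The matrix $Q(C(t))$ is positive definite for all $t\in\Sigma$ if and only if, for every corner $\kappa$, the matrix $Q(C^\kappa)$ is positive definite and $\det B(C^{(0,\dots,0)},C^\kappa)>0$.
\end{cor}

\begin{proof}
Take $V_+=Z_{(0,\dots,0)}$. The first condition implies that $a(t)$ never vanishes, so its sign is constant. Conversely, \eqref{eq:convex} shows that $L(t)$ is a convex combination of strict contractions. Neither step uses $U\ne\emptyset$.
\end{proof}

Assume (C1) for the rest of this section. For $t\in\Sigma^\circ$, decompose $X=X^\parallel+X^\perp$ with respect to $Z(t)$, and put
\[
|X|_t^2=\tr Q(X^\parallel)-\tr Q(X^\perp),\qquad \rho=\rho(t)=1-\|L(t)\|>0.
\]
The next proposition is the key estimate. It says that a plane $Z(t)$ which is nearly degenerate nearly contains a whole degenerate intersection. Implied constants never depend on $t$.

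\begin{prop}\label{prop:key}
For $t\in\Sigma^\circ$ we have
\begin{equation}\label{eq:maj}
\tfrac14\rho\,|X|^2\le|X|_t^2\le4\rho^{-1}|X|^2.
\end{equation}
Moreover there is $\rho_0>0$ such that, whenever $\rho(t)<\rho_0$, some degenerate intersection $N$ satisfies
\begin{align}
|B(w,X)|&\ll\rho\,|w|\,|X|&&\text{for all }w\in N\text{ and }X\in(Z(t)^\perp)^g,\label{eq:key1}\\
|B(u,X)|&\ll\rho^{1/2}|u|\,|X|_t&&\text{for all null }u\in N\text{ and }X\in V^g.\label{eq:key2}
\end{align}
\end{prop}

\begin{proof}
On $Z(t)$ and on $Z(t)^\perp$ we have $|Q(x)|\ge\frac12\rho|x|^2$. This gives the lower bound in \eqref{eq:maj}. The upper bound follows from it, since $|x|_t^2=B(x,x^\parallel-x^\perp)\le|x|\cdot2\rho^{-1/2}|x|_t$.

Number the corner planes $Z_1,\dots,Z_M$ so that $p_1\ge\dots\ge p_M$. Let $m$ be minimal such that $Z_1\cap\dots\cap Z_m$ contains no null vector. It exists by Proposition \ref{prop:C1}(b). By strict convexity, the mean of $L_1,\dots,L_m$ has norm less than $1$. Only finitely many such means can occur, and this one enters $L(t)$ with weight $mp_m$. Hence $\rho\gg p_m$.

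If $m=1$, then $p_1\ge1/M$, so $\rho$ is at least a constant $\rho_0>0$. Otherwise let $N=Z_1\cap\dots\cap Z_{m-1}$. For $w\in N$, the vector $w'=w_++L(t)w_+$ lies in $Z(t)$, and
\[
|w-w'|=\Bigl|\sum_{i\ge m}p_i(w_--L_iw_+)\Bigr|\ll\rho|w|.
\]
This gives \eqref{eq:key1}. If $w=u$ is null, then $|u'|_t^2=Q(u')=B(u'-u,u'+u)\ll\rho|u|^2$. Also $|u-u'|_t^2\ll\rho|u|^2$ by \eqref{eq:maj}. So \eqref{eq:key2} follows from $|B(u,X)|\le|u|_t|X|_t$.
\end{proof}

\subsection{The Completed Kernel}

\begin{defn}
For $t\in\Sigma^\circ$, restrict $J$ to $(Z(t)^\perp)^g$ and put
\[
\psi_t(X)=D(t)^{-g/2}e^{-\pi\tr Q(X^\parallel)}(\cH_{-I}J)(X^\perp),\qquad \wh\phi(X)=\int_{\Sigma^\circ}\psi_t(X)\dd t.
\]
\end{defn}

Let $\beta_j(t)$ be the volume, for $|\cdot|_t$, of the parallelepiped spanned by $v_{j1}^\perp,\dots,v_{jg}^\perp$. Put $\beta(t)=D(t)^{-g/2}\prod_j\beta_j(t)$. Then
\begin{equation}\label{eq:Jbound}
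D(t)^{-g/2}|J(X^\perp)|\le\beta(t)|X^\perp|_t^{rg}.
\end{equation}
So in orthonormal coordinates the coefficients of $D(t)^{-g/2}J(X^\perp)$ are $O(\beta(t))$, and
\begin{equation}\label{eq:psibound}
|\psi_t(X)|\ll\beta(t)(1+|X|_t)^{rg}e^{-\pi|X^\parallel|_t^2},\qquad 2|X^\parallel|_t^2=|X|_t^2+\tr Q(X).
\end{equation}

\begin{lem}\label{lem:int}
Assume \textup{(C1)}. If $g=1$, assume also that \textup{(C2)} holds or that all null $c_{jk}$ are rational. For $\alpha,\delta>0$ there is an integrable function $m$ on $\Sigma^\circ$ such that
\[
\beta(t)e^{-\alpha|X|_t^2}\le m(t)
\]
for all $X\in V^g$, where for $g=1$ we require $|B(c_{jk},X)|\ge\delta$ for every rational null $c_{jk}$.
\end{lem}

The proof is given in Appendix \ref{app}. To identify $\wh\phi$ in genus one, we extend the $r$-tuple error functions to semi-definite and linearly dependent tuples; compare \cite{Ra}.

\begin{defn}
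Let $C=(c_1,\dots,c_s)$ be nonzero vectors with $Q(C)$ positive semi-definite. Let $\xi$ be a centered Gaussian vector with covariance $Q(C)/2\pi$. Define
\[
E(C;x)=\mathbb E\prod_{j=1}^s\sign\bigl(B(c_j,x)+\xi_j\bigr).
\]
\end{defn}

For positive definite $Q(C)$ this is the function of \cite{ABMP,Naz}. Writing $\xi$ as $Q(C)^{1/2}$ times a fixed Gaussian vector shows that $E$ is continuous at $(C,x)$ unless $x$ is orthogonal to a null $c_j$.

\begin{prop}\label{prop:completion}
Under the hypotheses of Lemma \ref{lem:int}, for $X$ off the walls the integral $\wh\phi(X)$ converges absolutely, and $\wh\phi(sX)\to\phi(X)$ as $s\to\infty$. If $g=1$ and $x$ is not orthogonal to any null $c_{jk}$, then
\begin{equation}\label{eq:E}
\wh\phi(x)=2^{-r}\sum_{\kappa\in\{0,1\}^r}(-1)^{r-\kappa_1-\dots-\kappa_r}E(C^\kappa;x).
\end{equation}
\end{prop}

\begin{proof}
Absolute convergence follows from \eqref{eq:psibound} and Lemma \ref{lem:int}. The fiber of $X\mapsto t(X)$ over $t$ is $U\cap(Z(t)^\perp)^g$. Differentiating $B(C(t),X)=0$ shows that the Jacobian of this map in the directions $Z(t)^g$ is $D(t)^{g/2}/|J(X)|$. Hence
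\begin{equation}\label{eq:coarea}
\int_Uf(X)\dd X=\int_{\Sigma^\circ}D(t)^{-g/2}\int_{(Z(t)^\perp)^g}f(X)|J(X)|\dd X\dd t.
\end{equation}
Let $\Sigma_\epsilon=\{t:\text{all }t_{jk}\ge\epsilon\}$. Let $\phi_\epsilon$ be $\phi$ on $\{X\in U:t(X)\in\Sigma_\epsilon\}$ and $0$ elsewhere. By \eqref{eq:coarea}, as tempered distributions,
\[
\phi_\epsilon=\int_{\Sigma_\epsilon}D(t)^{-g/2}\,\delta(X^\parallel)J(X^\perp)\dd t.
\]
For fixed $\epsilon$ we have $\tr Q(\eta)\gg|\eta|^2$ on the union of the $Z(t)^g$, $t\in\Sigma_\epsilon$. So there is a Schwartz function $\gamma$ whose Fourier transform equals $e^{-\pi\tr Q(\eta)}$ near this union. In particular $\int\gamma=1$.

Let $t\in\Sigma_\epsilon$, and consider a distribution $f(X^\parallel)P(X^\perp)$ with $P$ a polynomial. Its Fourier transform is supported on $Z(t)^g$. Convolution with $\gamma$ therefore convolves $f$ with $e^{-\pi\tr Q}$ and replaces $P$ by $\cH_{-I}P$. Consequently
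\begin{equation}\label{eq:conv}
\gamma*\phi_\epsilon=\int_{\Sigma_\epsilon}\psi_t\dd t.
\end{equation}
For $g=1$ the same rule gives $\gamma*\prod_j\sign B(c_j(t),\cdot)=E(C(t);\cdot)$. Almost everywhere, $\phi_\epsilon$ is the kernel \eqref{eq:cubical} of the smaller cube $\Sigma_\epsilon$. Expanding the product in \eqref{eq:conv} and letting $\epsilon\to0$ proves \eqref{eq:E}.

Finally fix $X$ off the walls. Choose $\epsilon$ so that $B(C(t),X)\ne0$ on the closure of $\Sigma\setminus\Sigma_\epsilon$. Then $\phi_\epsilon$ is constant and equal to $\phi(X)$ near $X$, so
\[
(\gamma*\phi_\epsilon)(sX)=\int\gamma(Y)\phi_\epsilon(X-Y/s)\dd Y\to\phi(X).
\]
For $t\notin\Sigma_\epsilon$ we have $|X^\parallel|_t\gg|B(C(t),X)|\gg1$, and hence $|X|_t\ll|X^\parallel|_t$. By \eqref{eq:psibound}, $|\psi_t(sX)|\ll\beta(t)e^{-\alpha s^2|X|_t^2}$ for some $\alpha>0$. So the remaining integral tends to $0$, by Lemma \ref{lem:int} and dominated convergence.
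\end{proof}

\begin{lem}\label{lem:entire}
There are finitely many hyperplanes, each orthogonal to a null vector, such that $E(C;\cdot)$ agrees with an entire function on each chamber of their complement.
\end{lem}

\begin{proof}
We use induction on the length of $C$. A null $c_j$ contributes the factor $\sign B(c_j,x)$, and two proportional positive vectors contribute a constant. So we may assume that the $c_j$ are positive and pairwise non-proportional. Let $C_{\perp j}$ consist of the projections of the other vectors to $c_j^\perp$; these are nonzero. Conditioning on $\xi_j$ gives, as in the definite case treated in \cite{Naz},
\[
\mathrm dE(C;x)=\sum_j\frac{2}{\sqrt{Q(c_j)}}\,e^{-\pi B(c_j,x)^2/Q(c_j)}E(C_{\perp j};x)\,B(c_j,\mathrm dx),
\]
provided that $x$ is not orthogonal to a null member of any $C_{\perp j}$. By induction the right side is entire on each chamber of a suitable arrangement. Chambers are convex, so integration along segments finishes the proof.
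\end{proof}

\section{Convergence and Modularity of Indefinite Theta Functions}\label{sec:main}

Fix a finite set $\cW\subset\LL\setminus\{0\}$ as follows. Take a multiple of each rational null $c_{jk}$. Take also one vector from each degenerate intersection that meets $\LL\setminus\{0\}$, and choose it null whenever possible. Put
\[
\cB=\{b\in V^g:\ B(w,b)\notin\IZ^g\text{ for all }w\in\cW\}.
\]
This is an open set of full measure.

\begin{thm}\label{thm:main}
Let $c_{jk}\in V$ be any vectors for which $\phi$ is not identically zero.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The series $\theta_\mu[\phi](\tau,b,c)$ converges uniformly in $b$ on some non-empty open set, for some $\mu,\tau,c$, if and only if \textup{(C1)} and \textup{(C2)} hold. It then converges absolutely and locally uniformly on $\IH_g\times\cB\times V^g$ for every $\mu$. It is holomorphic in $\tau$ and $z$ on every open subset where the points $K+b$ avoid the walls. If \textup{(C1)} fails, the series diverges everywhere.
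\item If \textup{(C1)} and \textup{(C2)} hold, there is a set $\cB_0\subseteq\cB$ of full measure such that $\theta_\mu[\wh\phi]$ converges absolutely on $\IH_g\times\cB_0\times V^g$. It satisfies \eqref{eq:T} for $b\in\cB_0$ and \eqref{eq:S} for $b,c\in\cB_0$. Thus it is a modular completion of $\theta_\mu[\phi]$ of weight $n/2$.
\item If \textup{(C1)} and \textup{(C3)} hold, one can take $\cB_0=\cB$. The series $\theta_\mu[\wh\phi]$ then converges locally uniformly and is real analytic on $\IH_g\times\cB\times V^g$.
\item Let $g=1$, and suppose that \textup{(C1)} and \textup{(C2)} hold but \textup{(C3)} fails. Then for no $\mu$, $\tau$ and non-empty open $O\subseteq V$ does $\theta_\mu[\wh\phi](\tau,\cdot,\cdot)$ agree almost everywhere with a $\mathcal C^\infty$ function on $O\times V$.
\item If $g\ge2$, or if all null $c_{jk}$ are rational, then \textup{(C1)} alone implies the conclusions of \textup{(b)} and the absolute convergence of $\theta_\mu[\phi]$ for almost all $b$.
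\end{enumerate}
\end{thm}

\begin{proof}
For a compact set $A\subset\cB$ put $\widetilde A=(\LL^*)^g+A$. Then $|B(w,X)|\gg1$ for $w\in\cW$ and $X\in\widetilde A$. In particular Lemma \ref{lem:int}, when its hypotheses hold, applies to all $X\in\widetilde A$.

\medskip
\emph{Sufficiency in (a).} Let $X\in U\cap\widetilde A$ and $t=t(X)$. Then $Q(X)$ is negative semi-definite, and $-\tr Q(X)=|X|_t^2\ge\frac14\rho|X|^2$. Either $\rho\ge\rho_0$, or \eqref{eq:key1} with $w\in\cW\cap N$ gives $\rho|X|\gg1$. In both cases
\begin{equation}\label{eq:linear}
-\tr Q(X)\gg|X|\qquad\text{for }|X|\ge1.
\end{equation}
So the terms decay exponentially, locally uniformly. Holomorphicity follows from
\[
\ee\bigl(\tfrac12\tr B(b,z)\bigr)\theta_\mu[\phi]=\sum_K\phi(K+b)\,\ee\bigl(-\tfrac12\tr(Q(K)\tau)-\tr B(K,z)\bigr).
\]

\emph{Necessity of (C1).} If (C1) fails, Proposition \ref{prop:C1} gives $X\in U$ with a column of positive norm. Shrinking the other columns shows that the open cone $\{X\in U:\tr(Q(X)\tau_2)>0\}$ is not empty. It contains infinitely many points of $\LL^g+\mu+b$, and the corresponding terms have modulus greater than $1$.

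\medskip
\emph{Necessity of (C2).} Assume (C1). For a null vector $u$ in a degenerate intersection $N$, let $\Sigma_u$ be the face of $\Sigma$ on which $t_{jk}=0$ whenever $B(c_{jk},u)\ne0$. It contains the corners that define $N$. For $t$ in its relative interior we therefore have $a(t)\ne0$, and $u\in Z(t)\cap Z(t)^\perp$.

Suppose that $N\cap\LL=\{0\}$. For each nonzero $w\in\LL$, the polynomial $w\wedge\omega(t)$ is nonzero at some corner of $\Sigma_u$. Avoiding countably many zero sets, we find $t$ in the relative interior of $\Sigma_u$ with $Z(t)\cap\LL=\{0\}$. By Kronecker's theorem $Z(t)^\perp$ is dense in $V/\LL$. Given a bounded non-empty open set $O\subset V^g$, we can thus choose
\[
X\in(Z(t)^\perp)^g\cap(\LL^g+\mu+O).
\]
The points $X_s=X+(su,0,\dots,0)$ lie in $\overline U$ by \eqref{eq:closure}, and $Q(X_s)=Q(X)$. By Dirichlet's theorem they return to $\LL^g+\mu+O$ for arbitrarily large $s$. Perturbing them slightly gives an unbounded sequence in $U\cap(\LL^g+\mu+O)$ on which $Q$ is bounded. So the terms of the series do not tend to zero uniformly on $O$. This completes (a).

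\medskip
\emph{Proof of (b) and (e).} By \eqref{eq:psibound}, for each $\tau$ there is $\alpha>0$ with $|F_\tau^{\psi_t}(X)|\ll\beta(t)e^{-2\alpha|X|_t^2}$. Lemma \ref{lem:int} gives
\[
\int_A\sum_{K\in(\LL^*)^g}\int_{\Sigma^\circ}\beta(t)e^{-2\alpha|K+b|_t^2}\dd t\dd b\ll\int_{\Sigma^\circ}m(t)\int_{V^g}e^{-\alpha|X|_t^2}\dd X\dd t<\infty,
\]
since the Gaussian integral does not depend on $t$. Let $\cB_0$ be the set of $b\in\cB$ for which the sum over $K$ is finite for every $\alpha>0$. Countably many $\alpha$ and $A$ suffice, so $\cB_0$ has full measure. For $b\in\cB_0$, Fubini's theorem gives $\theta_\mu[\wh\phi]=\int\theta_\mu[\psi_t]\dd t$. Now \eqref{eq:S} follows from Proposition \ref{prop:gauss}, and $\wh\phi$ is asymptotic to $\phi$ by Proposition \ref{prop:completion}.

For the last assertion of (e), equations \eqref{eq:coarea} and \eqref{eq:Jbound} give in the same way
\[
\int_{U\cap\widetilde A}e^{2\alpha\tr Q(X)}\dd X\ll\int_{\Sigma^\circ}m(t)\dd t<\infty.
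\]

\emph{Proof of (c).} Let $X\in\widetilde A$. If $\rho<\rho_0$, apply \eqref{eq:key2} with a null vector $u\in\cW\cap N$. Together with \eqref{eq:maj} this gives, for all $t\in\Sigma^\circ$,
\begin{equation}\label{eq:absorb}
\rho^{-1}\ll1+|X|_t^2,\qquad|X|\ll1+|X|_t^2.
\end{equation}
Regard $\tau$ and $\bar\tau$ in \eqref{eq:F} as independent variables near a conjugate pair. Give $b$ and $c$ imaginary parts of size at most $\epsilon$. By \eqref{eq:Jbound} and \eqref{eq:maj}, the term of $\theta_\mu[\psi_t]$ at $X=K+\operatorname{Re}b$ is
\[
\ll\beta(t)\exp\bigl(-3\alpha|X|_t^2+O(\epsilon^2\rho^{-1}+\epsilon|X|)\bigr)
\]
for some $\alpha>0$. For small $\epsilon$, \eqref{eq:absorb} and Lemma \ref{lem:int} bound this by a constant times $m(t)e^{-\alpha'|X|}$, with $\alpha'>0$. So the sum and the integral converge normally on a complex neighborhood. This proves (c).

\medskip
\emph{Proof of (d).} Let $N$ be a degenerate intersection with no null lattice vector. Choose a null $u\in N$ orthogonal to as many of the $c_{jk}$ as possible, and take $t$ in the relative interior of $\Sigma_u$.

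We claim that the radical $R$ of $Z(t)$ is $\IR u$. By Proposition \ref{prop:C1}(a), $R$ lies in every corner plane of $\Sigma_u$. So it lies in $N$, and also in $Z(t')$ for every $t'$ in the relative interior of $\Sigma_u$. Hence $R$ is orthogonal to every $c_{jk}$ that is orthogonal to $u$. By Proposition \ref{prop:C1}(b), some $c_{jk}$ is not orthogonal to $u$. If $\dim R\ge2$, a null vector of $R$ would be orthogonal to that one too, contrary to the choice of $u$. This proves the claim.

In each term of \eqref{eq:E}, delete from $C^\kappa$ the vectors $c_{jk}$ that are not orthogonal to $u$, and multiply by their signs $\sign B(c_{jk},u)$. Call the resulting sum $\wh\phi_u$. The Gaussian tail bound gives, for some $\alpha>0$,
\begin{equation}\label{eq:limit}
\wh\phi(x+\lambda u)=\wh\phi_u(x)+O(e^{-\alpha\lambda^2})\qquad(\lambda\to\infty),
\end{equation}
uniformly for bounded $x$ not orthogonal to any null $c_{jk}$.

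By Lemma \ref{lem:entire}, $\wh\phi_u$ is entire on the chambers of a finite arrangement of hyperplanes orthogonal to null vectors. We include among them $u^\perp$, and $c_{jk}^\perp$ for each null $c_{jk}$. By the claim, $u^\perp$ is the only one that contains $Z(t)^\perp$. Choose a point of $Z(t)^\perp$ close to $u$ that lies on none of the others. By \eqref{eq:closure}, one of the two chambers adjacent to it contains a point $x\in U$ close to $u$. For this point $\wh\phi_u(sx)\to\phi(x)\ne0$ as $s\to\infty$. So on that chamber $\wh\phi_u$ is a nonzero entire function $f$.

The chamber has a facet which is an open cone in $u^\perp$. As $u$ is not rational, $u^\perp$ is dense in $V/\LL$. The facet contains arbitrarily large balls of $u^\perp$, so it is dense as well. Let $O'$ be a non-empty open set with compact closure in $O$, and let $v$ point from the facet into the chamber. We can choose $y$ in the facet, with $y\in\LL+\mu+O'$, such that $\sigma\mapsto f(\sqrt{2\tau_2}(y+\sigma v))$ has finite order $d\ge0$ at $\sigma=0$.

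Put $x_\lambda=y+v/\lambda+\lambda u$. Then $Q(x_\lambda)$ is bounded, so \eqref{eq:limit} gives
\[
|F^{\wh\phi}_\tau(x_\lambda)|\gg\lambda^{-d}.
\]
Moreover $x_\lambda\in\LL+\mu+O'$ for arbitrarily large $\lambda$. On the other hand, the numbers $F^{\wh\phi}_\tau(K+b)$ are the Fourier coefficients in $c$ of $\ee(-B(c,\mu+b/2))\,\theta_\mu[\wh\phi]$. Smoothness on $O\times V$ would therefore give $|F^{\wh\phi}_\tau(x)|\ll|x|^{-d-1}$ for almost all $x\in\LL+\mu+O'$. By continuity this would also hold at the points $x_\lambda$ in that set, a contradiction.
\end{proof}

\begin{rem}
The bound \eqref{eq:linear} extends to $\overline U$ by continuity. If all $C^\kappa$ are linearly independent, then \eqref{eq:closure} holds on all of $\Sigma$. In that case the convergence in (a) also holds for \eqref{eq:cubical} with the convention $\sign0=0$ on the walls.

Suppose that $g=1$ and that all $Q(C^\kappa)$ are positive definite, as in \cite{Naz}. Then (C2) and (C3) are vacuous and $\cB=V$. So convergence is equivalent to good position, and hence to the determinant inequalities of Corollary \ref{cor:good}. These inequalities imply all the conclusions of \cite[Theorem 4.1]{Naz}, whose completed kernel is \eqref{eq:E} up to the overall sign $(-1)^r$. In particular the hypotheses made there on projected configurations are superfluous.
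\end{rem}

\textbf{Example 1.} Let $\LL=\IZ^3$ with $Q(y)=y_1^2+y_2^2-3y_3^2$, and let $g=1$. Take $c_{10}=c_{20}$, with $c_{10},c_{11},c_{21}$ linearly independent. Then $U$ is the double cone over a triangle, and the corner planes are the orthogonal complements of its vertices. Choose a triangle in the closed disc $Q\le0$ with exactly one null vertex $u$. Condition (C1) holds by Proposition \ref{prop:C1}, no $c_{jk}$ is null, and $u^\perp$ is the only degenerate intersection.

So $\theta_\mu[\phi]$ converges uniformly on some open set exactly when the coordinates of $u$ are linearly dependent over $\mathbb Q$. This holds for $u=(\sqrt3,0,1)$ and fails for $u=(\sqrt2,\sqrt7,\sqrt3)$. Condition (C3) never holds, since $\LL$ has no null vectors.

\medskip
\textbf{Example 2.} Let $\LL$ have an orthogonal basis $e_1,\dots,e_r,f_1,\dots,f_{n-r}$ with $Q(e_j)=r$ and $Q(f_k)=-1$, and let $g\le n-r$. Put $f_0=0$ and $c_{jk}=e_j+f_k$. Every $t$ is generic, so $U\ne\emptyset$, and all $a_\kappa$ are equal and nonzero. By the Cauchy--Schwarz inequality each $Q(C^\kappa)$ is positive semi-definite. It is singular only for $\kappa=(k,\dots,k)$ with $k\ge1$, and then the radical is spanned by $\sum_jc_{jk}\in\LL$. Thus (C1) and (C3) hold, although the $r(g+1)$ vectors span only $r+g$ dimensions.

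\section{Discussion}\label{sec:disc}

For the kernels \eqref{eq:cubical}, Theorem \ref{thm:main} gives exact conditions both for locally uniform convergence of the holomorphic series and for smoothness of its completion. Three questions are not settled here. First, we have proved the necessity of (C3) only in genus one, because the proof uses the closed formula \eqref{eq:E}. Second, in genus one we do not decide pointwise convergence when (C1) holds, (C2) fails and some null $c_{jk}$ is irrational; we expect Diophantine properties of that vector to enter. Third, we have not described the singularities along the complement of $\cB$. For $g\ge2$ this set has codimension $g$, and a description would be the first step towards higher genus analogues of generalized Appell functions.

\appendix
\section{}\label{app}

Here we prove Lemma \ref{lem:int}. We obtain two bounds for $\beta(t)$, one that improves and one that worsens as $Q(C(t))$ degenerates, and then take a geometric mean.

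\begin{proof}[Proof of Lemma \ref{lem:int}]
Let $\Gamma_j(t)$ be the Gram determinant of the vectors $c_i(t)$, $i\ne j$, together with $c_{j0},\dots,c_{jg}$. It is the inner product of $\Omega_j(t)$ with itself, and $\beta_j^2=|\Gamma_j|/D$. So $\beta$ is unchanged when the vertices of a simplex are relabeled. It therefore suffices to treat the region where $t_{j0}\ge1/(g+1)$ for all $j$. Put
\[
q_j=Q(c_j(t)),\qquad \eta=D(t)\Big/\prod_jq_j,\qquad T_j=t_{j1}\cdots t_{jg}.
\]

\emph{The first bound.} Fix $j$. Let a bar denote projection to the orthogonal complement of the $c_i(t)$, $i\ne j$, which has signature $(1,n-r)$. As $t_j$ varies in the open simplex, $\bar c_j(t)$ stays positive by Proposition \ref{prop:C1}(b). So all $\bar c_{jk}$ lie in the closure of one component of the positive cone. Their inner products are therefore non-negative, and they are positive for non-proportional pairs. Put $d_j=Q(\bar c_j(t))=\sum_kt_{jk}B(\bar c_{jk},\bar c_j(t))$. Then
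\begin{equation}\label{eq:A1}
|c_{jk}^\perp|_t^2=\frac{B(\bar c_{jk},\bar c_j(t))^2}{d_j}-Q(\bar c_{jk})\le\frac{B(\bar c_{jk},\bar c_j(t))}{t_{jk}}\le\frac{d_j}{t_{jk}^2}.
\end{equation}
Since $\bigwedge_{k\ge1}c_{jk}^\perp=t_{j0}\bigwedge_{k\ge1}v_{jk}^\perp$, we get $\beta\ll h^{g/2}\prod_jT_j^{-1}$, where $h=\prod_jd_j/D$.

Gram--Schmidt orthogonalization starting from $c_j(t)$ shows that $D\ge q_j\prod_{i\ne j}d_i$. Hence $h\le d_j/q_j\le1$. Multiplying over $j$ gives $h^r\le h\eta\le\eta$, so
\begin{equation}\label{eq:A2}
\beta\ll\eta^{g/(2r)}\prod_jT_j^{-1}.
\end{equation}

We also need a lower bound for $q_j$, which depends only on $t_j$. Use $q_j\ge d_j$, with the other components fixed at those of a generic point. There the $\bar c_{jk}$ are linearly independent, so $B(\bar c_{j0},\bar c_{jk})>0$ for $k\ge1$. This gives the first of the bounds
\begin{equation}\label{eq:A3}
q_j\gg1-t_{j0}\ge T_j^{1/g},\qquad\qquad q_j\gg1\ \text{ if $c_{j0}$ is not null}.
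\end{equation}
The second follows from the first and continuity at $t_{j0}=1$.

\medskip
\emph{The second bound.} The matrix $Q(C(t))$ is positive semi-definite on all of $\Sigma$. So $|B(c_i(t),c_l(t))|\le\sqrt{q_iq_l}$, and $|B(c_i(t),c_{jk})|\ll\sqrt{q_i}$ for $i\ne j$. Expanding the determinant gives
\begin{equation}\label{eq:A4}
|\Gamma_j|\ll\prod_{i\ne j}q_i\qquad\text{on }\Sigma.
\end{equation}

If $g\ge2$, put $I=\emptyset$. If $g=1$, let $I$ be the set of $j$ for which $c_{j0}$ is null and not rational. We improve \eqref{eq:A4} using each $j\in I$; in this case (C2) holds by hypothesis. Since $\Omega_j\not\equiv0$, the polynomial $\omega$ does not vanish identically on the facet $t_{j1}=0$. The corner planes of this facet all contain $c_{j0}$. By (C2) they all contain a nonzero $w\in\LL$, which cannot be proportional to $c_{j0}$. By multilinearity $w\wedge\omega(t)=0$ on the facet.

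On some open part of the facet we can therefore write $w=\sum_l\lambda_l(t)c_l(t)$, with $\lambda_i\ne0$ for a fixed $i=i(j)\ne j$. Differentiating $w\wedge\omega=0$ with respect to $t_{i1}$ gives $\lambda_i\Omega_i=0$. So $\Omega_i$ vanishes on the whole facet.

Now $\Omega_i$ is affine in each $t_{j1}$. It is therefore the product of the $t_{j1}$ with $i(j)=i$, times its value at the point where these variables equal $1$. Apply \eqref{eq:A4} at that point, and use $t_{j1}^2\ll T_jq_j$ from \eqref{eq:A3}. We find that the bound \eqref{eq:A4} for $\Gamma_i$ improves by the factor $\prod_{i(j)=i}T_j$. Since $\beta=D^{-(g+r)/2}\prod_j|\Gamma_j|^{1/2}$, we obtain in every genus
\begin{equation}\label{eq:A5}
\beta\ll\eta^{-(g+r)/2}\prod_jq_j^{-(g+1)/2}\prod_{j\in I}T_j^{1/2}.
\end{equation}

\emph{Conclusion.} Define $\sigma\in(0,1)$ by $(1-\sigma)g/r=\sigma(g+r)$. In the geometric mean of \eqref{eq:A2} and \eqref{eq:A5}, with weights $1-\sigma$ and $\sigma$, the powers of $\eta$ cancel:
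\[
\beta\ll\prod_jT_j^{\sigma-1}q_j^{-\sigma(g+1)/2}\prod_{j\in I}T_j^{\sigma/2}.
\]
If $g\ge2$, then \eqref{eq:A3} gives $\beta\ll\prod_jT_j^{-1+\sigma(g-1)/(2g)}$, which is integrable.

Let $g=1$. By \eqref{eq:A3}, the $j$th factor is $\ll T_j^{-1+\sigma}$ if $c_{j0}$ is not null, and $\ll T_j^{-1+\sigma/2}$ if $j\in I$. Both are integrable. If $c_{j0}$ is null and rational, the factor is $\ll T_j^{-1}$. In that case $c_{j0}$ is orthogonal to the $c_i(t)$ with $i\ne j$, so \eqref{eq:A1} gives
\[
|c_{j0}|_t^2=2|c_{j0}^\perp|_t^2\ll B(c_{j0},c_j(t))\ll T_j.
\]
From $\delta\le|B(c_{j0},X)|\le|c_{j0}|_t|X|_t$ we get $|X|_t^2\gg T_j^{-1}$. Hence $e^{-\alpha|X|_t^2}$ is bounded by a constant times the product of the $T_j$ over these $j$. This cancels the non-integrable factors.
\end{proof}

\end{document}
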